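\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{\bf THE LAWS OF CONVERGENCE TO THE CRITICAL ATTRACTOR AT INFINITE AND TANGENT BIFURCATION POINTS.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ensemble spread over the phase space of the logistic map occupies fewer and fewer cells as it approaches a critical attractor. We determine this decay, with proofs, as a function of the time $t$ and of the number $r$ of points per cell. At the infinite bifurcation point the occupied fraction is of order $(\ln(rt)/t)^{\gamma}$, with $\gamma\simeq0.80$, so the accepted pure power law fails by an unbounded factor. At the period-three tangent bifurcation it is asymptotic to $K\sqrt r/t$, where $K$ depends only on $t$ modulo 3. The exponent there is thus $-1$, and not the value near $-1.5$ fitted in simulations. The crossover times are of order $\ln r$ and $\sqrt r$ respectively. Ensembles started in a small interval are also treated.
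\end{abstract}

\section{Introduction}

One-dimensional dissipative maps are among the few systems whose relaxation towards an attractor can be followed in full detail. For the logistic map
\begin{equation}
f(x)=1-ax^2,\qquad -1\le x\le1,
\end{equation}
relaxation is slow at the {\em critical points}, where the Liapunov exponent vanishes. Two of them have served as test cases: the infinite bifurcation point $a_\infty=1.401155189\ldots$ and the tangent bifurcation point $a_{tg}=7/4$.

In the standard experiment the phase space is cut into $M=W_{box}$ equal cells and $N=rM$ independent uniform points are iterated. One counts the number $W(t)$ of non-empty cells. Non-extensive statistical mechanics suggests
\begin{equation}\label{qexp}
W(t)=[W(0)^{1-q}+(1-q)K_qt]^{1/(1-q)},
\end{equation}
which at large times is a pure power $t^{-\mu}$. At $a_\infty$ the value $\mu\simeq0.71$ was measured, with log-periodic oscillations [F.A.B.F. De Moura et al., 2000]. Simulations with sampling ratios $r$ up to $10^4$ [R. Tonelli, 2005] showed that the fitted exponent drifts with $r$, and that the decay starts after a crossover time which grows with $r$. At $a_{tg}$ they gave $\mu=1.55$ for $r=10^3$ and $\mu=1.45$ for $r=10^4$.

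The best theoretical prediction at $a_\infty$ is that of [P. Grassberger, 2005], which builds on [P. Grassberger and M. Scheunert, 1981]. It argues that $W(t)$ scales like the total length of the gaps of generation $\log_2t$ in the attractor, so that
\begin{equation}\label{grass}
W(t)\sim t^{-\gamma},\qquad\gamma=0.800138194\ldots
\end{equation}
Later work quotes this value and relates the oscillations to the successive opening of gaps [R. Tonelli and M. Coraddu, 2006; A. Robledo and L.G. Moyano, 2008]. We know of no proof of (\ref{grass}), no derivation of the exponent at $a_{tg}$, and no law for the dependence on $r$ in either case.

In this paper we prove that, for fine partitions and after the crossover, $W(t)/M$ is of order
\[
\Big(\frac{\ln(rt)}{t}\Big)^{\gamma}\quad\text{at }a_\infty,
\qquad\qquad
\frac{\sqrt r}{t}\quad\text{at }a_{tg}.
\]
The first law confirms Grassberger's exponent but corrects (\ref{grass}). A gap of generation $k$ empties at a rate of order $2^{-k}$, but it first receives a density that is exponentially large in $k$. It therefore stays occupied for a time of order $2^k(k+\ln r)$, not $2^k$. For the second law we also obtain the exact amplitude.

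Several tools are borrowed. The attractor at $a_\infty$ is described by presentation functions [M.J. Feigenbaum, 1988]. At $a_{tg}$ we group branches into blocks as in [R.D. Mauldin and M. Urba\'nski, 2000]. We also use the idea that one long laminar phase dominates the escape, which [M. Demers and B. Fernandez, 2016] used to bound the surviving mass of intermittent maps with holes.

\section{The Convergence to the Critical Attractor}

Fix any $r_0\in(0,1]$ and assume $r\ge r_0$. Positive constants $c,C$ may depend on $r_0$, but not on $t,r,M$ or the generation $k$. We write $A\asymp B$ for $cB\le A\le CB$, and $|S|$ for the length of a set. At time $t$ each point has density $u_t/2$, where
\[
u_t(x)=\sum_{y\in[-1,1],\ f^t(y)=x}\frac1{|(f^t)'(y)|}.
\]
The occupied fraction is governed by
\begin{equation}
V(t,r)=\frac12\int_{-1}^1\big(1-e^{-ru_t(x)}\big)\,dx .
\end{equation}

\begin{lemma}\label{occ}
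One has $\E W(t)/M\ge V(t,r)$ for every $M$, and $\E W(t)/M\to V(t,r)$ as $M\to\infty$ with $N/M\to r$. If $S$ is a union of $J$ intervals, then
\begin{equation}\label{cover}
\frac{\E W(t)}M\le\frac{|S|}2+\frac{2J}M+\frac r2\int_{S^c}u_t .
\end{equation}
Moreover ${\rm Var}\,W(t)\le\E W(t)$.
\end{lemma}

\begin{proof}
Let $\bar u$ be $u_t$ averaged over each cell. Then $\E W/M=\frac12\int[1-(1-\bar u/M)^N]\,dx$. This is at least $\frac12\int(1-e^{-r\bar u})\,dx$, which is at least $V$ by concavity. It tends to $V$ because $\bar u\to u_t$ almost everywhere. At most $M|S|/2+2J$ cells meet $S$, and any other occupied cell holds a point outside $S$; this gives (\ref{cover}). Finally, the occupation indicators of two cells with probabilities $p,p'$ have covariance $(1-p-p')^N-(1-p)^N(1-p')^N\le0$.
\end{proof}

The variance bound shows that a single experiment is close to the mean whenever the mean is large.

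\bigskip\noindent{\bf The infinite bifurcation point.}
Let $a=a_\infty$. Put $\sigma_k=f^{2^k}(0)$ and $f_k(x)=f^{2^k}(\sigma_kx)/\sigma_k$. We use the following known facts.

\begin{itemize}
\item[(R1)] Each $f_k$ is an even unimodal map of $[-1,1]$ with $f_k(0)=1$. The numbers $s_k=-f_k(1)$ and $b_k=f_k(s_k)$ satisfy $0<s_k<b_k<1$, $\sigma_{k+1}=-s_k\sigma_k$ and $f_k(b_k)=s_ks_{k+1}$.
\item[(R2)] The $f_k$ converge exponentially fast in $C^2[-1,1]$ to Feigenbaum's function $g$, and $s_k\to s=0.39953\ldots$ [C. McMullen, 1996; M. Lyubich, 1999].
\item[(R3)] The function $g$ has negative Schwarzian derivative. Its rigorous enclosure [O.E. Lanford, 1982; sharpened in A. Burbanks et al., 2021] shows that on $[-1,1]$ it differs from
\[
P(x)=1-1.52763x^2+0.10482x^4+0.02671x^6-0.00353x^8
\]
by less than $2\cdot10^{-4}$. The first derivatives differ by less than $2\cdot10^{-3}$ and the second by less than $2\cdot10^{-2}$.
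\item[(R4)] All periodic orbits of $f_k$ and $g$ are hyperbolic and repelling, by Singer's theorem [W. de Melo and S. van Strien, 1993].
\end{itemize}

Since $P''<-0.9$ on $[-1,1]$, the function $g$ is concave. Also $P(s)>0.7588$ and $P(0.833)<-0.0014$. The values of $|P'|$ at $0.758$, $0.833$ and $1$ are $2.097$, $2.246$ and $2.504$ to three decimals. Hence, if $x_*$ is the positive zero of $g$,
\begin{equation}\label{num}
2.09\le|g'|\le2.51\ \text{ on }[g(s),1],\qquad|g'(x_*)|\le9/4 .
\end{equation}

Let $h_k$ be the inverse of $f_k|_{[0,1]}$. On $[-1,1]$ define
\[
\phi_{k,0}(x)=-s_kx,\qquad\phi_{k,1}(x)=h_k(-s_kx).
\]
Put $I_k=[-s_k,1]$. The two maps send $I_{k+1}$ onto $[-s_k,s_ks_{k+1}]$ and $[b_k,1]$. Between these lies the gap $G_k=(s_ks_{k+1},b_k)$, which contains the fixed point $q_k$ of $f_k$. Set
\[
\lambda_k=|f_k'(q_k)|,\qquad\epsilon_k=2^{-k}\ln\lambda_k .
\]
For a binary word $w=w_0\ldots w_{k-1}$ let $\phi_w=\phi_{0,w_0}\circ\dots\circ\phi_{k-1,w_{k-1}}$ and $n(w)=\sum w_i2^i$. Then
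\begin{equation}\label{pres}
f^{n(w)}(\phi_w(x))=\sigma_kx .
\end{equation}
The $2^k$ disjoint intervals $\phi_w(I_k)$ are permuted by $f$, which lowers $n(w)$ by one modulo $2^k$. Their union $\Lambda_k$ is the $k$-th approximation to the attractor. The set $\Gamma_k=\Lambda_k\setminus\Lambda_{k+1}$ is the union of the gaps $\phi_w(G_k)$. Lemma \ref{geom} shows that $|\Gamma_k|\asymp2^{-\gamma k}$ for a constant $\gamma$. This is the constant evaluated numerically in (\ref{grass}).

\begin{theorem}\label{feig}
Let $a=a_\infty$ and $L=\ln(2+rt)$.

{\rm(a)} For all $t\ge1$, $r\ge r_0$ and $M\ge t^2$,
\[
\frac{\E W(t)}M\asymp V(t,r)\asymp\min\Big\{1,\Big(\frac Lt\Big)^{\gamma}\Big\}.
\]
The lower bound on $\E W(t)/M$ holds for every $M$.

{\rm(b)} There are $k_0,C_0$ such that, for $k>k_0$,
\[
V(t,r)=\tfrac12|\Lambda_k|\big(1+O(2^{-\gamma k})\big)
\quad\text{whenever}\quad
\frac{\ln r+C_0k}{\epsilon_{k-1}}\le t\le\frac{\ln r-C_0k}{\epsilon_k}.
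\]
\end{theorem}

The proof needs three lemmas. A {\em signed version} of $\phi_w$ is obtained by replacing some of the factors $\phi_{i,1}$ by $-\phi_{i,1}$. Since the $f_i$ are even, it also satisfies (\ref{pres}). Distinct signed versions take distinct values at every point. Let $D_w(x)$ be the sum of $|\phi'(x)|$ over all signed versions $\phi$ of $\phi_w$.

\begin{lemma}\label{geom}
The following hold, with $w$ running over words of length $k$.

{\rm(a)} All signed versions have uniformly bounded distortion on $[-1,1]$.

{\rm(b)} There is $\gamma\in(0.75,0.85)$ such that $|\Lambda_k|\asymp|\Gamma_k|\asymp\sum_w|\phi_w'(0)|\asymp2^{-\gamma k}$. Moreover
\begin{equation}\label{second}
\sum_w|\phi_w'(0)|^2\le C\,(0.88\,s)^k\,2^{-\gamma k}.
\end{equation}

{\rm(c)} For every $w$ one has $D_w\ge c\,(8s/9)^k$ on $[-1,1]$.

{\rm(d)} On $G_k$ one has $|(h_k^m)'|\asymp\lambda_k^{-m}$, uniformly in $k$ and $m$. The $\lambda_k$ exceed $1$ and converge to a limit greater than $1$.
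\end{lemma}

\begin{proof}
Let $\phi_0,\phi_1$ be the maps built from $g$ in place of $f_k$. On the range of $\phi_1$, concavity gives $|g'(y)|\ge(1-g(y))/y\ge1-s$. So both maps contract by a factor less than $0.7$, and their signed compositions have bounded distortion.

Compare a composition built from the $f_i$ with the same composition built from $g$, at the same argument. By (R2) and the contraction, the intermediate points of level $i$ differ by $O(\delta^i)$ for some $\delta<1$. So do the logarithms of the derivatives of the $i$-th factors. The two derivatives therefore have a bounded ratio. This proves (a), and shows that it suffices to prove (b) and (c) for $g$.

For $g$, bounded distortion shows that $Z_k=\sum_w|\phi_w'(0)|$ satisfies $Z_{k+l}\asymp Z_kZ_l$. By Fekete's lemma $Z_k\asymp2^{-\gamma k}$ for some $\gamma$. The lengths in (b) are comparable to $Z_k$. On the invariant interval $[-s,1]$ we have $|\phi_0'|=s$ and, by (\ref{num}), $s/2.51\le|\phi_1'|\le s/2.09$. Thus
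\[
1.398\,s\le2^{-\gamma}\le1.479\,s,\qquad\sum_w|\phi_w'(0)|^2\le(1.229\,s^2)^k .
\]
Since $1.229/1.398<0.88$, this proves (b).

Every signed version $\phi$ has non-negative Schwarzian derivative. So $|\phi'|^{-1/2}$ is concave and $|\phi'|$ is convex. Hence $D_w$ is convex, and
\[
D_{w0}(0)=sD_w(0),\qquad
D_{w1}(0)=\frac{s\,[D_w(x_*)+D_w(-x_*)]}{|g'(x_*)|}\ge\frac{8s}9D_w(0).
\]
Induction and (a) give (c).

Finally, $h_k$ maps $\overline G_k$ into itself. By (R4) all fixed points of the increasing map $h_k^2$ there are attracting. So $q_k$ is the only one, and it attracts $\overline G_k$ at a geometric rate. The same holds for $g$, so by (R2) the rate is uniform in $k$. Summing the differences $\ln|h_k'(h_k^iy)|-\ln|h_k'(q_k)|$ over $i$ gives (d).
\end{proof}

By (d), $\epsilon_k/\epsilon_{k-1}\to1/2$. We can therefore fix $k_0$ such that $\epsilon_k\le\frac23\epsilon_i$ whenever $k\ge k_0$ and $i<k$.

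\begin{lemma}\label{upper}
For $k\ge k_0$ and $t\ge1$ one has $\int_{\Lambda_{k+1}^c}u_t\le C^{k+1}e^{-\epsilon_kt}$.
\end{lemma}

\begin{proof}
The integral is the length of the set of $x$ with $f^t(x)\notin\Lambda_{k+1}$. As $f$ is even, we may restrict to $x\in I_0$ at the cost of a factor 2.

Put $x_0=x$. Given $x_i\in I_i$, let $m_i\ge0$ be the first time at which its $f_i$-orbit enters $\phi_{i,0}(I_{i+1})$. Put $x_{i+1}=-f_i^{m_i}(x_i)/s_i$. This is defined for almost every $x$. Before entering, the orbit stays in $G_i$, except for one last step in $[b_i,1]$. For a given value of $m_i$, the map $x_i\mapsto x_{i+1}$ is thus injective, and by Lemma \ref{geom}(d) its derivative has modulus at least $c\lambda_i^{m_i}$. The set of $x$ with prescribed $m_0,\ldots,m_k$ therefore has length at most $C^{k+1}\prod_{i\le k}\lambda_i^{-m_i}$.

From time $\sum_{i\le k}2^im_i$ onwards the orbit lies in $\Lambda_{k+1}$. So we sum over the sequences for which this time exceeds $t$. Summing first over $m_k$ gives at most
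\[
C^{k+1}e^{-\epsilon_kt}\prod_{i<k}\sum_{m\ge0}e^{-(\epsilon_i-\epsilon_k)2^im}
\le C^{k+1}e^{-\epsilon_kt}\prod_{i<k}\frac1{1-\lambda_i^{-1/3}} .
\]
The last product is at most $C^k$.
\end{proof}

The next lemma is the source of the logarithm.

\begin{lemma}\label{lower}
{\rm(a)} For all $t\ge0$ one has $u_t\ge C^{-k-1}e^{-\epsilon_kt}$ on $\Gamma_k$.

{\rm(b)} For $t\ge2^k$ one has $u_t\ge c\,(1.01)^ke^{-\epsilon_kt}$ on a subset of $\Gamma_k$ of length at least $c\,2^{-\gamma k}$.
\end{lemma}

\begin{proof}
Given $w$ of length $k$, define a word $w'$ of length $k$ and an integer $m\ge0$ by $t+n(w)=n(w')+m2^k$. Then $m\le t/2^k+1$, and
\begin{equation}\label{pull}
f^t\circ\phi_{w'}\circ h_k^m=\phi_w\quad\text{on }G_k .
\end{equation}
Indeed, both sides take values in $\phi_w(I_k)$. There $f^{n(w)}$ is injective, and by (\ref{pres}) it sends both sides to $y\mapsto\sigma_ky$. Differentiating (\ref{pull}), we see that this preimage contributes at least $c\,e^{-\epsilon_kt}|\phi_{w'}'(0)|/|\phi_w'(0)|$ to $u_t$ on $\phi_w(G_k)$. This proves (a).

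If $t\ge2^k$, then $t\ge n(w')$, so (\ref{pull}) also holds for every signed version of $\phi_{w'}$. Adding these preimages and using Lemma \ref{geom}(c),
\[
u_t\ge c\,e^{-\epsilon_kt}\,\frac{(8s/9)^k}{|\phi_w'(0)|}\quad\text{on }\phi_w(G_k).
\]
By (\ref{second}), the gaps with $|\phi_w'(0)|>B(0.88s)^k$ have total length at most $C2^{-\gamma k}/B$. Take $B$ so large that this is at most $|\Gamma_k|/2$. On the other gaps (b) holds, because $(8/9)/0.88>1.01$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{feig}]
{\em Upper bound.} Let $B$ be a large constant, and choose $k$ with $2^k\le t/(BL)<2^{k+1}$. If $k<k_0$, the bound $W\le M$ suffices. Otherwise apply (\ref{cover}) with $S=\Lambda_{k+1}$. The first term is at most $C(L/t)^\gamma$. The second is at most $4/t$, since $M\ge t^2$. For the third, note that $rt\,C^{k+1}\le e^{C'L}$, while $\epsilon_kt\ge cBL$. By Lemma \ref{upper} this term is at most $1/t$ if $B$ is large. Since $\gamma<1$, the upper bound follows.

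{\em Lower bound.} Let $\delta\in(0,1)$ be a small constant. If $\delta L<2$, then $t$ is bounded, and $V\ge c$ because $u_t\ge(2a)^{-t}$ on $I_0$. Otherwise let $k\ge0$ be the least integer with $2^k\ge t/(\delta L)$. Then $2^k\le t$, $\epsilon_kt\le C\delta L$ and $k\ge\log_2(t/L)$. Put $\nu=\log_21.01$. On the set of Lemma \ref{lower}(b),
\[
\ln(ru_t)\ge\ln r+\nu\ln(t/L)-C\delta L-C\ge(\nu-C\delta)L-\nu\ln L-C .
\]
For small $\delta$ this is bounded below. Hence $V\ge c2^{-\gamma k}\ge c\min\{1,(L/t)^\gamma\}$. Together with Lemma \ref{occ}, this proves (a).

{\em Plateaus.} Take $C_0$ large and $t$ as in (b). Lemma \ref{upper} gives
\[
V\le\tfrac12|\Lambda_k|+rC^ke^{-\epsilon_{k-1}t}\le\tfrac12|\Lambda_k|+4^{-k}.
\]
For $k\le l<2k$ we have $\epsilon_l\le\epsilon_k$, so Lemma \ref{lower}(a) gives $ru_t\ge C^{-2k}e^{C_0k}\ge k$ on $\Gamma_l$. Hence $V\ge\frac12(1-e^{-k})(|\Lambda_k|-|\Lambda_{2k}|)$. Lemma \ref{geom}(b) completes the proof.
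\end{proof}

The function $(\ln(rt)/t)^\gamma$ has logarithmic slope $-\gamma(1-1/\ln(rt))$. This is about $-0.71$ at $rt=10^4$, and it drifts towards $-0.80$ as $r$ grows, as the fitted exponents do. The comparison is only indicative, since part (a) holds up to constant factors.

\bigskip\noindent{\bf The tangent bifurcation point.}
Now let $a=7/4$.

\begin{theorem}\label{tang}
{\rm(a)} For all $t\ge1$, $r\ge r_0$ and $M$,
\[
\E W(t)\asymp1+M\min\{1,\sqrt r/t\}.
\]

{\rm(b)} There is a positive sequence $K_t$ of period 3, given by {\rm(\ref{K})} below, such that
\[
V(t,r)=(K_t+o(1))\,\frac{\sqrt r}t\qquad\text{as }t/\sqrt r\to\infty,
\]
uniformly in $r\ge r_0$.

{\rm(c)} If $t\to\infty$ in a fixed class $j$ modulo 3 and $t/\sqrt r\to y\in(0,\infty)$, then $V(t,r)\to\Theta_j(y)$. The function $\Theta_j$ decreases strictly from $7/8$ to $0$.
\end{theorem}

Put $F=f^3$. With $\xi=-7x/4$ one has
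\[
F(x)-x=(f(x)-x)\big(\xi^3+\tfrac12\xi^2-\tfrac94\xi-\tfrac18\big)^2 .
\]
The cubic has three simple roots, which form the cycle $p_0\simeq0.0314$, $p_1\simeq0.9983$, $p_2\simeq-0.7440$. Near each of them $F(x)=x+\beta_i(x-p_i)^2+\ldots$ with $\beta_i\ne0$, and $\beta=\beta_0$ is positive.

On each side of $p_i$ there is an analytic Fatou coordinate $z$ [J. Milnor, 2006]. In it, $F$ acts as $z\mapsto z+1$ on the attracting side and as $z\mapsto z-1$ on the repelling side. It satisfies
\begin{equation}\label{fatou}
z\sim\frac1{|\beta_i(x-p_i)|},\qquad\Big|\frac{dz}{dx}\Big|\sim|\beta_i|z^2\qquad(x\to p_i).
\end{equation}

After one step the ensemble fills $[-3/4,1]$. This interval splits into
\[
X=[p_2,-p_0]\cup[p_0,p_1]
\]
and a trap $T$ made of
\[
T_0=(-p_0,p_0),\qquad T_1=(p_1,1],\qquad T_2=[-3/4,p_2).
\]
We have $f(T_0)=T_1$, $f(T_1)=T_2$ and $f(T_2)=[1/64,p_0)\subset T_0$. The map $f$ sends $[p_2,-p_0]$ monotonically onto $[p_0,p_1]$, and $[p_0,p_1]$ monotonically onto $[p_2,p_1]$. The orbit of $0$ stays in $T$, so each $u_t$ is continuous and positive near $X$. Fix $j\in\{1,2,3\}$ and write $v_n=u_{3n+j}$.

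Call a {\em letter} an inverse branch of $F$ that maps a component of $X$ into $X$. There are finitely many letters. They are analytic, and their ranges have disjoint interiors. Let $\omega_i$ be the letter that fixes $p_i$. It is increasing and has no other fixed point. By (\ref{fatou}), on compact subsets of its domain that avoid $p_i$,
\begin{equation}\label{para}
m^2(\omega_i^m)'\ \text{converges uniformly to a positive continuous function.}
\end{equation}

\begin{lemma}\label{bulk}
On compact subsets of $X\setminus\{p_0,p_1,p_2\}$, $n^2v_n$ converges uniformly to a positive continuous function.
\end{lemma}

\begin{proof}
On $X$ we have $v_n(x)=\sum|w'(x)|\,v_0(w(x))$, summed over all compositions $w$ of $n$ letters. Call a {\em block} either a single letter different from all the $\omega_i$, or a composition $\omega_i^m\psi$ with $m\ge1$ and $\psi\ne\omega_i$ a letter. Its {\em duration} is its number of letters. Read from the left, every composition is in a unique way a string of blocks followed by a final piece $\omega_i^m$, $m\ge0$.

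The last letter of a one-letter block, or the last two letters of a longer block, have their range in a fixed compact set that avoids the cycle. This set lies in $(p_2,0)\cup(p_0,p_1)$. All inverse branches extend to these two intervals, which contain no point of the orbit of $0$. By the Koebe principle for negative Schwarzian derivative [W. de Melo and S. van Strien, 1993], strings of blocks have uniformly bounded distortion.

Each component of $X$ contains an interval that $F$ maps into $T$, and the ranges of blocks miss these intervals. Each added block therefore reduces the total length of the ranges by a factor $\rho<1$. So the sum of $\sup|w'|$ over strings of $k$ blocks is at most $C\rho^k$. By (\ref{para}), the sum of $\sup|w'|$ over blocks of duration $d$ is at most $C/d^2$. On the given compact set, the same bound holds for the final piece.

Consider the terms with $k$ blocks. One of the $k+1$ pieces has duration at least $n/(k+1)$, and this duration is determined by the others. Choose its position and sum freely over the pieces before and after it. This bounds the total by $C(k+1)^3\rho^k/n^2$, which is summable in $k$. It thus suffices to prove convergence for each fixed $k$.

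For fixed $k$, the terms in which two pieces have duration above $R$ contribute $O(1/(Rn^2))$. For large $n$ the other terms fall into finitely many families $w_1\omega_i^{n-d}w_2$. Here $w_1,w_2,d$ are fixed, and $w_2(x)$ stays away from $p_i$. By (\ref{para}), each such term multiplied by $n^2$ converges uniformly to a positive continuous function. Letting $R\to\infty$ proves the lemma.
\end{proof}

Next we follow the mass that enters $T_0$. For $x\in T_0$ let $e_0(x)=v_0(x)$ and
\[
e_n(x)=\sum_{y\in X,\ F(y)=x}\frac{v_{n-1}(y)}{|F'(y)|}\qquad(n\ge1).
\]
The critical values of $F|_X$ are $1$ and $-3/4$. So the branches in this sum extend analytically to $\overline T_0$, and their ranges avoid the cycle. By Lemma \ref{bulk}, $n^2e_n$ converges uniformly on $\overline T_0$ to a positive continuous function $e$.

The relation $\Phi\circ F=\Phi+1$ extends the attracting Fatou coordinate to an even function $\Phi$ on $T_0$. It increases on $[0,p_0)$, and we normalise it by $\Phi(0)=0$. For a density $v$ on $T_0$, its density in this coordinate is
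\[
\tilde v(z)=\frac{v(x)+v(-x)}{\Phi'(x)},\qquad z=\Phi(x),\ x>0,
\]
with $\tilde v(z)=0$ for $z\le0$. Define
\begin{equation}
A=\sum_{m\ge0}\big[e_m(p_0)+e_m(-p_0)\big],\qquad
\chi(\theta)=\sum_{l\ge0}\tilde e(\theta+l)\quad(0<\theta<1).
\end{equation}
Both depend on $j$. We have $0<A<\infty$, $\chi\ge c$ and $\int_0^1\chi=\int_{T_0}e<\infty$.

\begin{lemma}\label{local}
Let $x$ be near $p_0$, with Fatou coordinate $z$, and let $\{z\}$ be the fractional part. As $n$, $z$ and (when $x<p_0$) $|z-n|$ tend to infinity,
\[
v_n(x)=O(n^{-2})+(1+o(1))\times
\begin{cases}
Az^2/(z+n)^2,&x>p_0,\\
Az^2/(z-n)^2,&x<p_0,\ z>n,\\
\beta\chi(\{z\})\,z^2/(n-z)^2,&x<p_0,\ z<n.
\end{cases}
\]
Also $v_n(-x)=O(n^{-2})$.
\end{lemma}

\begin{proof}
The last claim follows from Lemma \ref{bulk} if $x>p_0$. If $x<p_0$, it follows from $v_n=e_n$ on $(-p_0,0)$.

Let $x<p_0$. Since $F$ acts on $T_0$ as a translation in $z$,
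\begin{equation}\label{trans}
\tilde v_n(z)=\sum_{m=0}^n\tilde e_m(z-n+m).
\end{equation}
By (\ref{fatou}), $v_n(x)+v_n(-x)\sim\beta z^2\tilde v_n(z)$.

If $d=z-n\to+\infty$, then $\beta d^2\tilde e_m(d+m)\to e_m(p_0)+e_m(-p_0)$, with the summable bound $C/(m+1)^2$. This gives the second line.

If $d=n-z\to+\infty$, the non-zero terms in (\ref{trans}) have $m=d+\{z\}+l$ with $0\le l\le z$. Hence
\[
d^2\tilde v_n(z)=(1+o(1))\sum_{0\le l\le z}(d/m)^2\,\tilde e(\{z\}+l).
\]
Since $\tilde e(\{z\}+l)\le C/l^2$ for $l\ge1$ and $\chi\ge c$, this is $(1+o(1))\chi(\{z\})$. This gives the third line.

Let $x>p_0$. Sorting compositions by their final run of $\omega_0$ gives
\begin{equation}\label{renew}
v_n(x)=\sum_{m=0}^n(\omega_0^{n-m})'(x)\,S_m(\omega_0^{n-m}x),
\end{equation}
where $S_0=v_0$ and $S_m=\sum_{\psi\ne\omega_0}|\psi'|\,v_{m-1}\circ\psi$. The points $\psi(p_0)$ are not on the cycle. So near $p_0$ the $S_m$ are continuous and at most $C/(m+1)^2$.

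One of the points $\psi(p_0)$ is $-p_0$, where $|F'|=1$. The others are those that occur in $e_m(p_0)$. Thus $S_m(p_0)=e_m(p_0)+e_{m-1}(-p_0)$ for $m\ge1$, and $\sum_mS_m(p_0)=A$.

By (\ref{fatou}), $(\omega_0^l)'(x)\sim z^2/(z+l)^2$ uniformly in $l$. By dominated convergence, the terms of (\ref{renew}) with $m\le n/2$ give the first line. The other terms add up to at most $Cn^{-2}\min\{z,n\}$. This is smaller than the first line by a factor $O(1/z+1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tang}]
Let $O_R$ be the interval around $p_0$ on which $z>R$, and put $\Omega_R=O_R\cup f(O_R)\cup f^2(O_R)$. For $x$ near $p_0$ and $t\ge3$,
\begin{equation}\label{push}
u_t(f^ix)=\frac{u_{t-i}(x)+u_{t-i}(-x)}{|(f^i)'(x)|},\qquad i=1,2 .
\end{equation}
There is a constant $R_0$ such that
\begin{equation}\label{mass}
|\Omega_R|\le C/R,\qquad\int_{\Omega_R^c}u_t\le CR/t^2\qquad(R_0\le R\le t/10).
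\end{equation}
The first bound is (\ref{fatou}). The second follows in $X$ from Lemmas \ref{bulk} and \ref{local} and from (\ref{push}). The mass in $T_0\setminus O_R$ entered during the last $R+1$ iterates of $F$, each of which brought $O(t^{-2})$. The corresponding mass in $T_1$ and $T_2$ is its image.

(b) We fix $R$, let $t/\sqrt r\to\infty$, and then let $R\to\infty$. Terms of order $r/t^2$ or $1/t^2$ are $o(\sqrt r/t)$. We may therefore neglect the complement of $\Omega_R$, the zone $|z-n|<R$, and the additive error in Lemma \ref{local}.

On the rest of $O_R$ we have $|dx|\sim|dz|/(\beta z^2)$. In the three cases of Lemma \ref{local} substitute, respectively,
\[
\eta=\frac1n+\frac1z,\qquad\eta=\frac1n-\frac1z,\qquad\eta=\frac1z-\frac1n .
\]
Then $|dx|\sim|d\eta|/\beta$. In the first two cases the density becomes $A/(n\eta)^2$, and together they cover $\eta>0$ once. In the third case it becomes $\beta\chi(\{z\})/(n\eta)^2$, and $\eta>0$ is covered again. On a unit interval of $z$, both $z$ and $n-z$ vary by a factor $1+O(1/R)$. So in the third case we may replace $\{z\}$ by a variable $\theta$ averaged over $(0,1)$.

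The values of $\eta$ left out are $\eta>c/R$ and intervals of length $O(R/n^2)$. They contribute $O(Rr/n^2)$ and $O(R/n^2)$, which are again negligible. Now use
\[
\int_0^\infty(1-e^{-B/\eta^2})\,d\eta=\sqrt{\pi B}.
\]
This identity also shows that relative errors $o(1)$ in the density give relative errors $o(1)$ in the integral. Since $n\sim t/3$, we obtain
\[
\int_{O_R}(1-e^{-ru_t})\,dx\sim\kappa_t\frac{\sqrt r}t,\qquad
\kappa_t=\frac{3\sqrt\pi}\beta\Big(\sqrt A+\int_0^1\sqrt{\beta\chi(\theta)}\,d\theta\Big).
\]
Here $A$ and $\chi$ belong to the class of $t$ modulo 3. By (\ref{push}), passing to $f^i(O_R)$ multiplies lengths by $|(f^i)'(p_0)|$ and divides densities by the same factor. This proves (b) with
\begin{equation}\label{K}
K_t=\frac12\sum_{i=0}^2|(f^i)'(p_0)|^{1/2}\,\kappa_{t-i}.
\end{equation}

(a) Let $C_1$ be a large constant. Suppose $t\ge C_1\sqrt r$. Then (b) gives $V\ge c\sqrt r/t$. Taking $S=\Omega_R$ with $R=t\sqrt{r_0/r}/10$ in (\ref{cover}), and using (\ref{mass}), gives $\E W\le6+CM\sqrt r/t$.

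Suppose $t<C_1\sqrt r$. The upper bound is then $W\le M$. If $t^2/C_1^2\ge r_0$, then $V(t,r)\ge V(t,t^2/C_1^2)\ge c$. Otherwise $t$ is bounded and again $V\ge c$. In all cases $\E W\ge\max\{1,MV\}$, which proves (a).

(c) Along the class $j$, $t^2u_t$ converges almost everywhere on $[-3/4,1]$ to a finite positive function $H_j$. In $X$ this is Lemma \ref{bulk}. In $T_0$ the density at $x$ is a fixed finite combination of values of $e_n,e_{n-1},\ldots$, because $\Phi$ decreases by one at each backward step. In $T_1$ and $T_2$ the density is the image of that in $T_0$. Bounded convergence gives (c), with
\[
\Theta_j(y)=\frac12\int_{-3/4}^1\big(1-e^{-H_j(x)/y^2}\big)\,dx .\qedhere
\]
\end{proof}

The points far from the cycle contribute a term of order $r/t^2$ to $V$. A fit over a finite window can therefore give a slope steeper than $-1$. By Theorem \ref{tang}(b), slopes such as $-1.55$ and $-1.45$ cannot persist.

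\bigskip\noindent{\bf Concentrated initial conditions.}
We now draw the $N$ points uniformly from a fixed interval $U\subset[-1,1]$, however small.

\begin{corollary}\label{conc}
With constants depending on $U$, Theorem \ref{feig}{\rm(a)} holds for every $U$. Theorem \ref{tang}{\rm(a)} holds for every $U$ whose interior contains a point that never enters $T$.
\end{corollary}

\begin{proof}
The density is at most $Cu_t$, so the upper bounds persist. For the lower bounds, bounded times are trivial, and a bounded shift of time changes only the constants.

At $a_\infty$ there are no attracting cycles and no wandering intervals [W. de Melo and S. van Strien, 1993]. So some iterate of $U$ contains a neighbourhood $\sigma_l[-1,1]$ of $0$, on which the density is then bounded below. Restart the clock at that time. In Lemma \ref{lower}(b) take $k\ge l$, and keep only the words with $n(w)+t\equiv0$ modulo $2^l$. Then $w'$ begins with $l$ zeros, so all the preimages used lie in $\sigma_l[-1,1]$. The words kept are those with a prescribed prefix of length $l$, so their gaps have total length at least $c2^{-\gamma k}$. The rest of the proof is unchanged, with a larger $B$ and with $k\ge l$.

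At $a_{tg}$ the points that enter $T_0$ form an open set, which is dense by (\ref{mass}). So the interior of $U$ contains an endpoint of one of its components. This endpoint is eventually mapped to $\pm p_0$, and its orbit misses $0$. At some time the density is therefore bounded below near $p_0$. After $n$ further iterates of $F$, the term $m=0$ of (\ref{renew}) gives a density of at least $cz^2/(z+n)^2$ on the repelling side. This is at least $c/r$ for $z\ge R_0+n/\sqrt r$, which is a set of length at least $c\min\{1,\sqrt r/n\}$. Applying $f$ and $f^2$ covers the other times.
\end{proof}

\section{Conclusions}

We have determined how the number of occupied cells depends on time and on the sampling ratio at two critical points of the logistic map. Define the crossover time $\tau$ as the first time at which $V$ falls below a fixed small level. The results are the following.

\noindent- For $a=a_\infty$ the occupied fraction decays as $(\ln(rt)/t)^\gamma$. Neither (\ref{qexp}) nor (\ref{grass}) holds, for any fixed $r$. The crossover time is $\tau\asymp\ln(2+r)$. For large $r$ the decay is a staircase, with plateaus at $|\Lambda_k|/2$ and steps at $t=2^k(\ln r+O(k))/\ln\lambda_k$.

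\noindent- For $a=a_{tg}$ the occupied fraction is asymptotic to $K_t\sqrt r/t$, which corresponds to $q=2$ in (\ref{qexp}). For large $r$, and in each class of $t$ modulo 3, the curves collapse onto one function of $t/\sqrt r$. Hence $\tau\asymp\sqrt r$, which accounts for the constant shift of $\ln\tau$ per decade of $r$ seen in the simulations. Saturation sets in at $t\asymp M\sqrt r$.

\noindent- Starting from a fixed small interval changes only the constants. At $a_{tg}$ this requires that the interior of the interval is not wholly trapped.

Two questions remain open. At $a_\infty$ we have not found the bounded oscillating factor that multiplies $(\ln(rt)/t)^\gamma$ at fixed $r$. Corollary \ref{conc} also does not cover an initial cell that shrinks as $M$ grows.

\section*{References.}

Burbanks A., A. Osbaldestin and J. Thurlby [2021], ``Rigorous computer-assisted bounds on renormalisation fixed point functions, eigenfunctions, and universal constants'', arXiv:2103.05991.

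de Melo W. and S. van Strien [1993], {\em One-Dimensional Dynamics}, Springer.

De Moura F.A.B.F., U. Tirnakli and M.L. Lyra [2000], ``Convergence to the critical attractor of dissipative maps: Log-periodic oscillations, fractality, and nonextensivity'', Phys. Rev. {\bf E62}, 6361--6365.

Demers M. and B. Fernandez [2016], ``Escape rates and singular limiting distributions for intermittent maps with holes'', Trans. Amer. Math. Soc. {\bf 368}, 4907--4932.

Feigenbaum M.J. [1988], ``Presentation functions, fixed points, and a theory of scaling function dynamics'', J. Stat. Phys. {\bf 52}, 527--569.

Grassberger P. [2005], ``Temporal scaling at Feigenbaum points and non-extensive thermodynamics'', Phys. Rev. Lett. {\bf 95}, 140601.

Grassberger P. and M. Scheunert [1981], ``Some more universal scaling laws for critical mappings'', J. Stat. Phys. {\bf 26}, 697.

Lanford O.E. III [1982], ``A computer-assisted proof of the Feigenbaum conjectures'', Bull. Amer. Math. Soc. {\bf 6}, 427--434.

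Lyubich M. [1999], ``Feigenbaum-Coullet-Tresser universality and Milnor's hairiness conjecture'', Ann. of Math. {\bf 149}, 319--420.

Mauldin R.D. and M. Urba\'nski [2000], ``Parabolic iterated function systems'', Ergodic Theory Dynam. Systems {\bf 20}, 1423--1447.

McMullen C. [1996], {\em Renormalization and 3-Manifolds which Fiber over the Circle}, Princeton University Press.

Milnor J. [2006], {\em Dynamics in One Complex Variable}, third edition, Princeton University Press.

Robledo A. and L.G. Moyano [2008], ``$q$-deformed statistical-mechanical property in the dynamics of trajectories en route to the Feigenbaum attractor'', Phys. Rev. {\bf E77}, 036213.

Tonelli R. [2005], ``Convergence to the critical attractor at infinite and tangent bifurcation points'', arXiv:nlin/0509030.

Tonelli R. and M. Coraddu [2006], ``Numerical study of the oscillatory convergence to the attractor at the edge of chaos'', Eur. Phys. J. {\bf B50}, 355--359.

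\end{document}
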